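\documentclass[a4paper,english]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Density oscillations in classical mixtures beyond the random-phase approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bounds on the dynamic structure factor are derived from Newton's equations for classical mixtures with soft short-range and screened Coulomb interactions. They involve no closure, noise or ergodic hypothesis, and they are uniform in the volume. They confine the spectral weight to the plasmonic and sound-like branches, with explicit widths and intensities. For a dense binary plasma they remain effective down to zero wavevector. Its density is proved to oscillate, to any prescribed accuracy in a suitable range of parameters, as ordinary sound at long wavelengths and as a faster sound at shorter ones. This establishes the ``two-sounds phenomenon'' for a deterministic fluid.
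\end{abstract}

\maketitle

A sound faster than the hydrodynamic one has been reported at intermediate wavevectors in water \cite{Teixeira}, in molten Li$_4$Pb \cite{Bosse,deJong} and in other mixtures of light and heavy atoms. Apostol \cite{Apostol} applied the random-phase approximation (RPA) to a mixture with Coulomb forces and one common short-range repulsion, and obtained two undamped branches, plasmons and sound-like ``densitons''. Kinetic theory \cite{Campa} and generalized collective modes \cite{Cazzato} also describe damping and the passage to hydrodynamics, but through closures whose error is unknown. The controlled derivations either rescale the interaction as the number of particles grows, as in the mean-field \cite{Braun,Duerinckx}, moderate \cite{Oelschlager} and dilute \cite{Bodineau,Deng} limits, or add noise to the dynamics \cite{Olla}. They do not decide whether a given deterministic fluid carries sound of arbitrarily long wavelength. The usual route to this question requires ergodic properties which remain unproved \cite{Pulvirenti}.

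We show below that the RPA spectrum can be replaced by an inequality for the exact structure factor. It holds for any number of species, any masses and a full matrix of soft pair potentials, at every density and uniformly in the volume. For a binary plasma with screened Coulomb forces it gives a narrow sound line at all small wavevectors, the state of the fluid being kept fixed, and a narrow fast-sound line at larger wavevectors. We know of no earlier proof of this behaviour for Newton's equations. Two conclusions of Ref.~\cite{Apostol} are changed: the densitons of the binary plasma turn out to be the ordinary sound, and the lines have different intensities. The main tool is an upper bound on the static fluctuations, which we derive first.

We consider $s$ species with masses $m_i$ in a periodic cube of side $L$ and volume $V$. The particles, labelled by $a,b$, obey Newton's equations with the potential energy
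\begin{equation}
U=\sum_{a<b}w_{i_ai_b}(\mathbf r_a-\mathbf r_b),\qquad
w_{ij}(\mathbf r)=\frac1V\sum_{\mathbf k}\hat w_{ij}(k)e^{i\mathbf{kr}},
\label{1}
\end{equation}
where the matrices $\hat w(k)$ are real, symmetric and positive definite. Averages are taken in the grand-canonical ensemble at temperature $T=1/\beta$, with activities $\zeta_i$ adjusted to give the mean densities $n_i$. We put $n=\sum_in_i$ and $\bar m=\sum_in_im_i/n$.

For two matrix functions we write $f\preceq g$ if $\hat g(\mathbf k)-\hat f(\mathbf k)$ is positive semidefinite for every $\mathbf k$. Products of such functions are taken entry by entry at each $\mathbf r$. By Schur's product theorem, multiplication by a function $\succeq0$ preserves this order. We assume that the potential is soft, in the sense that for some energy $W$
\begin{equation}
w^2\preceq Ww,\qquad \delta\equiv W/2T<1 .
\label{2}
\end{equation}
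Let $\mathbf q\neq0$ be the wavevector under study, and let $\parallel$ denote components along it. We put $P_{ij}(\mathbf k)=k_\parallel^2\hat w_{ij}(k)$ and $\Delta P(\mathbf k)=P(\mathbf k+\mathbf q)+P(\mathbf k-\mathbf q)-2P(\mathbf k)$, and introduce two more constants by
\begin{equation}
\frac1V\sum_{\mathbf k}k^2|\hat w_{ij}(k)|\le K,\qquad
\frac1V\sum_{\mathbf k}|\Delta P_{ij}(\mathbf k)|\le q^2W' .
\label{3}
\end{equation}
The first condition makes the forces continuously differentiable, so the motion is well defined and preserves the ensemble.

These constants can be chosen independently of $L$ and $q$ for a wide class of potentials. Let $\hat g(k)=(1+k^2R^2)^{-3}$, let $I$ be the unit matrix, and suppose that for all real $\mathbf k$
\begin{equation}
c_-\hat g\,I\le\hat w\le c_+\hat g\,I,\qquad
|\partial^2P_{ij}/\partial k_\parallel^2|\le c'\hat g ,
\label{4}
\end{equation}
with positive $c_\pm$ and $c'$. In each term of the convolution $\sum_{\mathbf p}\hat g(p)\hat g(|\mathbf k-\mathbf p|)$ one factor is at most $\hat g(k/2)\le64\hat g(k)$. Hence $g^2\preceq128g(0)g$, while $w^2\preceq c_+^2g^2I$. Moreover, $\hat g$ changes at most by a factor $27$ over a distance $1/R$. For $qR\le1$, which we assume henceforth, we may therefore take
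\begin{equation}
W=128\,g(0)c_+^2/c_-,\qquad K=c_+|\nabla^2g(0)|,\qquad W'=27c'g(0).
\label{5}
\end{equation}
These quantities stay bounded as $L\to\infty$, and we replace them by their suprema over $L\ge R$. They are proportional to the overall strength of the potential and do not involve the density.

Equation (\ref{2}) gives $w^{p+1}\preceq Ww^p$ for every $p\ge1$. We expand $M_{ij}=1-e^{-\beta w_{ij}}$, the Mayer function with reversed sign, and pair each odd power $p\ge3$ with the following even one. Since $\beta W<2$, each pair is $\succeq0$, and we obtain
\begin{equation}
M\succeq\beta w-\tfrac12\beta^2w^2\succeq(1-\delta)\beta w\succeq0 .
\label{6}
\end{equation}

We use this positivity to bound the density fluctuations. Let $x=(\mathbf r,i)$, let $\int dx$ include the sum over species, and let $\Gamma$ denote a configuration. The insertion weight $\lambda_x(\Gamma)=\zeta_i\exp[-\beta\sum_{y\in\Gamma}w(x,y)]$ satisfies, by the definition of the ensemble,
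\begin{equation}
\Big\langle\sum_{x\in\Gamma}H(x,\Gamma-x)\Big\rangle=\Big\langle\int dx\,\lambda_xH(x,\Gamma)\Big\rangle
\label{7}
\end{equation}
for any integrable $H$. In particular $\langle\lambda_x\rangle=n_i$. We also have $\lambda_y(\Gamma+x)=(1-M_{xy})\lambda_y(\Gamma)$. All the averages below converge, because $\lambda_x$ grows at most exponentially with the particle number, while $\hat w(0)>0$ makes $U$ grow quadratically.

For a bounded real function $F(\Gamma)$ we define $u_x=F(\Gamma+x)-F(\Gamma)$ and $\mathcal LF=Y-Z$, where $Y=\sum_{x\in\Gamma}u_x(\Gamma-x)$ and $Z=\int dx\,\lambda_xu_x$. Equation (\ref{7}) gives
\begin{equation}
\langle G\,\mathcal LF\rangle=\Big\langle\int dx\,\lambda_xu_x\,[G(\Gamma+x)-G(\Gamma)]\Big\rangle .
\label{8}
\end{equation}
The second difference $d_{xy}=u_x(\Gamma+y)-u_x(\Gamma)$ is symmetric in $x$ and $y$. Applying (\ref{7}) once for each summed particle, we find
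\begin{equation}
\begin{aligned}
\langle Y^2\rangle&=\Big\langle\int\lambda_xu_x^2+\iint\lambda_x\lambda_y(1-M_{xy})(u_x+d_{xy})(u_y+d_{xy})\Big\rangle,\\
\langle YZ\rangle&=\Big\langle\iint\lambda_x\lambda_y(1-M_{xy})u_x(u_y+d_{xy})\Big\rangle,\qquad
\langle Z^2\rangle=\Big\langle\iint\lambda_x\lambda_yu_xu_y\Big\rangle ,
\end{aligned}
\label{9}
\end{equation}
whence
\begin{equation}
\langle(\mathcal LF)^2\rangle=\Big\langle\int\lambda_xu_x^2+\iint\lambda_x\lambda_y\big[M_{xy}u_xu_y+(1-M_{xy})d_{xy}^2\big]\Big\rangle .
\label{10}
\end{equation}
This is the known coercivity identity for the birth-and-death generator $\mathcal L$ \cite{Boudou,Kondratiev}, which serves here only as a static device. Kondratiev, Kuna and Ohlerich \cite{Kondratiev} noticed that for $M\succeq0$ it yields a spectral gap at every activity. Uniqueness of the Gibbs state and decay of correlations have recently been obtained along these lines for one-component repulsive gases \cite{Gobel,Chan}, and Ref.~\cite{Chan} gives a related covariance representation. The gap bounds the fluctuations by those of an ideal gas, which is far too weak for our purpose. We keep the term containing $M$, in the manner of Brascamp and Lieb \cite{Brascamp}.

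The functions $\mathcal LF$ are dense among the square-integrable functions with zero mean. Indeed, for bounded $G$ and $\tau>0$ let $F$ minimize $\langle(F-G)^2\rangle+\tau\langle\int\lambda_xu_x^2\rangle$. The minimizer exists, since the quadratic form is closed by Fatou's lemma. It is bounded, since cutting $F$ off at $\pm\sup|G|$ increases neither term. By (\ref{8}) it satisfies $\tau\mathcal LF=G-F$. For $\tau\to\infty$ the spectral theorem shows that $F$ tends to the projection of $G$ on the functions with $u_x=0$, which are the constants. Thus $\mathcal L(\tau F)\to G-\langle G\rangle$.

It follows that the variance of $G=\sum_{x\in\Gamma}f_x$ is the supremum of $2\langle G\mathcal LF\rangle-\langle(\mathcal LF)^2\rangle$ over $F$. Let $\mathsf n=\mathrm{diag}(n_i)$, regard $M$ as an integral operator, and write $f=h+M\mathsf nh$. We use (\ref{8}) and (\ref{10}), drop the positive term in $d_{xy}^2$, and complete two squares:
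\begin{equation}
\begin{aligned}
2\langle G\mathcal LF\rangle-\langle(\mathcal LF)^2\rangle
&\le\Big\langle\int\lambda(2hu-u^2)+2(\lambda u,M\mathsf nh)-(\lambda u,M\lambda u)\Big\rangle\\
&\le\Big\langle\int\lambda h^2\Big\rangle+(\mathsf nh,M\mathsf nh)=\big(f,(\mathsf n^{-1}+M)^{-1}f\big).
\end{aligned}
\label{11}
\end{equation}
We apply this to the real and imaginary parts of a plane wave. Let $\rho_i(\mathbf k)=\sum_{a\in i}e^{-i\mathbf{kr}_a}$ and $C_{ij}(\mathbf k)=\langle\delta\rho_i(\mathbf k)\delta\rho_j^*(\mathbf k)\rangle/V$. With the help of (\ref{6}) we get the matrix inequality
\begin{equation}
0\le C(\mathbf k)\le\big[\mathsf n^{-1}+(1-\delta)\beta\hat w(k)\big]^{-1}.
\label{12}
\end{equation}
The right-hand side is the RPA expression with a slightly weakened potential. The bound holds for every $\mathbf k$, including $\mathbf k=0$, and for every density and volume.

We turn to the motion. With a real displacement amplitude $\xi_i$ for each species we associate the density wave
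\begin{equation}
X=\sum_im_i\xi_i\rho_i(\mathbf q),\qquad\sum_in_im_i\xi_i^2=1,
\label{13}
\end{equation}
and the two numbers
\begin{equation}
\bar\omega^2=q^2\sum_{ij}n_i\xi_i\,\hat w_{ij}(q)\,n_j\xi_j,\qquad
\eta=\frac{\bar\omega^2}{q^2}\sum_{ij}m_i\xi_i\,[\hat w(q)^{-1}]_{ij}\,m_j\xi_j-1 .
\label{14}
\end{equation}
The Cauchy-Schwarz inequality gives $\eta\ge0$. From (\ref{12}) and the Maxwell distribution of the velocities we have
\begin{equation}
\langle|X|^2\rangle\le\frac{q^2TV}{\bar\omega^2}\,\frac{1+\eta}{1-\delta},\qquad
\langle|\dot X|^2\rangle=q^2TV .
\label{15}
\end{equation}

The next moment is given by the classical fourth sum rule \cite{deGennes}, whose derivation we recall. Let $e_a=\xi_ae^{-i\mathbf{qr}_a}$, and let $v_a$, $F_a$ and $\partial_a$ be the velocity, the force and the derivative along $\mathbf q$. Then $i\ddot X/q=\Phi-iq\sum_ae_a(m_av_a^2-T)$, with $\Phi=\sum_ae_a(F_a-iqT)$. The two parts are uncorrelated, and the second has variance $2q^2T^2V\sum_in_i\xi_i^2$. An integration by parts gives $\langle|\Phi|^2\rangle=-T\langle\sum_ae_a\partial_a\Phi^*\rangle$. Since the mean force vanishes, we obtain
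\begin{equation}
\frac{\langle|\ddot X|^2\rangle}{q^2T}=3q^2TV\sum_in_i\xi_i^2+
\frac12\Big\langle\sum_{a,b}\partial_\parallel^2w_{i_ai_b}(\mathbf r_a-\mathbf r_b)\,|e_a-e_b|^2\Big\rangle .
\label{16}
\end{equation}
The terms with $a=b$ vanish and have been included. The last term therefore equals $V^{-1}\sum_{\mathbf k,ij}\langle\rho_i(\mathbf k)\rho_j^*(\mathbf k)\rangle Q_{ij}(\mathbf k)$, where
\begin{equation}
Q_{ij}=\tfrac12\xi_i\xi_j\Delta P_{ij}-\tfrac12(\xi_i-\xi_j)^2P_{ij}.
\label{17}
\end{equation}
Here $\langle\rho_i\rho_j^*\rangle=V^2n_in_j\delta_{\mathbf k,0}+VC_{ij}$. The first part contributes exactly $V\bar\omega^2$. In the second we use $|C_{ij}|\le\sqrt{n_in_j}$, which follows from (\ref{12}), together with (\ref{3}) and $(\sum_i\sqrt{n_i}|\xi_i|)^2\le s\sum_in_i\xi_i^2$. With $\Theta=3T+sW'/2$ the result is
\begin{equation}
\langle|\ddot X|^2\rangle\le q^2TV\bar\omega^2(1+\theta),\qquad
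\theta=\frac1{\bar\omega^2}\Big[q^2\Theta\sum_in_i\xi_i^2+K\sum_{i<j}\sqrt{n_in_j}\,(\xi_i-\xi_j)^2\Big].
\label{18}
\end{equation}

The structure factor of $X$ is a positive even measure in $\omega$, which we normalize according to
\begin{equation}
S(q,\omega)=\frac1{2\pi V}\int dt\,e^{i\omega t}\langle X(t)X^*(0)\rangle,\qquad
d\nu=\frac{\bar\omega^2}{q^2T}S(q,\omega)\,d\omega .
\label{19}
\end{equation}
Equations (\ref{15}) and (\ref{18}) state that $\int d\nu\le(1+\eta)/(1-\delta)$, $\int\omega^2d\nu=\bar\omega^2$ and $\int\omega^4d\nu\le(1+\theta)\bar\omega^4$. Expanding the square, and using the Cauchy-Schwarz inequality for the lower bound, we arrive at our main result:
\begin{equation}
\int\Big(\frac{\omega^2}{\bar\omega^2}-1\Big)^2d\nu\le\epsilon\equiv\frac{\delta+\eta}{1-\delta}+\theta,
\qquad
\frac1{1+\theta}\le\int d\nu\le\frac{1+\eta}{1-\delta}.
\label{20}
\end{equation}
The weight outside the window $|\omega^2/\bar\omega^2-1|\le y$, central peak included, is thus at most $\epsilon/y^2$. For small $\epsilon$ the spectrum is a doublet at $\pm\bar\omega$, with relative width at most of order $\sqrt\epsilon$. That nearly saturated sum rules force a single mode is a familiar idea, going back to Feynman \cite{Feynman}; equation (\ref{12}) is what proves the saturation. The bounds pass to every limit of $\nu$ as $L\to\infty$, since the fourth moment prevents any escape of weight.

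The individual fluctuations propagate as well. With $\|X\|^2=\langle|X|^2\rangle$, equation (\ref{20}) gives $\|\ddot X+\bar\omega^2X\|\le\bar\omega^2\sqrt{\epsilon(1+\theta)}\,\|X\|$ at all times. Solving the forced oscillator, we find
\begin{equation}
\big\|X(t)-X(0)\cos\bar\omega t-\dot X(0)\,\bar\omega^{-1}\sin\bar\omega t\big\|\le\bar\omega|t|\sqrt{\epsilon(1+\theta)}\,\|X\| .
\label{21}
\end{equation}

The excitation spectrum follows by choosing $\xi$ such that $\eta=0$. This is the case of equality in the Cauchy-Schwarz inequality,
\begin{equation}
q^2\sum_j\hat w_{ij}(q)n_j\xi_j^\alpha=\omega_\alpha^2m_i\xi_i^\alpha,\qquad\alpha=1,\dots,s,
\label{22}
\end{equation}
which is the RPA equation of motion of Ref.~\cite{Apostol} for a general interaction matrix. Let $m_0$ be the smallest mass. The normalization (\ref{13}) implies $\sum_in_i\xi_i^2\le1/m_0$ and $(\xi_i-\xi_j)^2\le1/n_im_i+1/n_jm_j$. Each branch therefore satisfies (\ref{20}) with $\bar\omega=\omega_\alpha$ and
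\begin{equation}
\epsilon_\alpha=\frac\delta{1-\delta}+\frac{q^2\Theta/m_0+\omega_E^2}{\omega_\alpha^2},\qquad
\omega_E^2=K\sum_{i<j}\sqrt{n_in_j}\Big(\frac1{n_im_i}+\frac1{n_jm_j}\Big).
\label{23}
\end{equation}
These errors can be made small without changing the spectrum. The replacement $w\to\sigma w$, $n_i\to n_i/\sigma$ leaves every $\omega_\alpha$ unchanged and multiplies $\delta$, $W'$ and $\omega_E^2$ by $\sigma$. All $s$ branches become sharp when the thermal velocities are small compared with $\omega_\alpha/q$ and $\sigma$ is small enough.

We apply this to a binary plasma with charges $ez_i$, where $n_1z_1+n_2z_2=0$, and with
\begin{equation}
\hat w_{ij}=\hat\chi+z_iz_j\hat\varphi,\qquad
\hat\chi=\frac{\chi}{(1+k^2R^2)^3},\qquad
\hat\varphi=\frac{4\pi e^2}{(k^2+\kappa^2)(1+k^2R^2)^2}.
\label{24}
\end{equation}
In direct space the repulsion is proportional to $(1+r/R)e^{-r/R}$. The charges are smeared over the distance $R$ and screened at the distance $1/\kappa$; screened opposite charges are a standard model for Li$_4$Pb \cite{Copestake} and for metal-salt solutions \cite{Meroni}. The conditions (\ref{4}) hold for every $\kappa>0$. Indeed, $z_1\ne z_2$, the ratio $\hat\varphi/\hat g$ lies between positive constants, and both potentials are rational functions of $k^2$ which decay as $k^{-6}$. With $S_1=\sum_iz_i^2n_i/m_i$, $S_2=\sum_in_i/m_i$ and $S_3=\sum_iz_in_i/m_i$, equation (\ref{22}) gives
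\begin{equation}
\omega_{1,2}^2=\frac{q^2}2\Big[\hat\varphi S_1+\hat\chi S_2\pm\sqrt{(\hat\varphi S_1-\hat\chi S_2)^2+4\hat\varphi\hat\chi S_3^2}\Big].
\label{25}
\end{equation}
For $\kappa\ll q\ll1/R$ this is the spectrum of Ref.~\cite{Apostol}, now with a bound on its error.

At very long wavelengths the term $\omega_E^2$ makes (\ref{23}) useless. It originates in the relative motion of the species, and it is absent from (\ref{18}) if all the species are displaced together. We therefore take $\xi_i=(n\bar m)^{-1/2}$, so that $X$ is proportional to the mass density $\rho_m=\sum_im_i\rho_i$. For any mixture this gives
\begin{equation}
\bar\omega=v(q)q,\qquad v^2(q)=\frac1{n\bar m}\sum_{ij}n_in_j\hat w_{ij}(q),\qquad\theta=\frac\Theta{\bar mv^2(q)},
\label{26}
\end{equation}
and nothing diverges as $q\to0$. It remains to examine $\eta$, which vanishes for one component. For the binary plasma neutrality allows us to write $m_i=\bar m+\mu z_i$, with $\mu=(m_1-m_2)/(z_1-z_2)$. The quadratic form of $\hat w^{-1}$ on a vector with components $A+Bz_i$ is $A^2/\hat\chi+B^2/\hat\varphi$. Hence $v^2=n\hat\chi/\bar m$ and $\eta=\mu^2\hat\chi/\bar m^2\hat\varphi$. With $q_0^2=4\pi e^2/\chi$, equation (\ref{20}) holds for the mass density with
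\begin{equation}
\epsilon=\frac1{1-\delta}\Big[\delta+\frac{\mu^2}{\bar m^2}\,\frac{q^2+\kappa^2}{q_0^2(1+q^2R^2)}\Big]+\frac\Theta{n\hat\chi(q)} .
\label{27}
\end{equation}
This error can be small uniformly for $0<q\ll q_0$. We may thus fix the potentials, the density and the temperature, let $L\to\infty$, and only then let $q\to0$. A narrow doublet survives, with velocity $v_s=\sqrt{n\chi/\bar m}$, although its period is then longer than any collision time. No assumption on the collisions is needed, because the electric force makes the two species move together.

The total density $\rho=\rho_1+\rho_2$ has nearly the same spectrum. The difference $\rho_m-\bar m\rho$ is $\mu$ times the charge density $\sum_iz_i\rho_i$, and its mean square is at most $\mu^2TV/(1-\delta)\hat\varphi$ by (\ref{12}). By the lower bound in (\ref{20}), this is at most $\eta(1+\theta)/(1-\delta)$ times $\langle|\rho_m|^2\rangle$.

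Neutrality gives $S_2-S_3^2/S_1=n/\bar m$, so $v_s$ is the densiton velocity of Ref.~\cite{Apostol}. We compare it with the thermodynamic sound velocity $v_0$. Since $C(0)/T$ is the matrix of derivatives of the densities with respect to the chemical potentials, the isothermal bulk modulus at fixed composition is
\begin{equation}
B_T=T\sum_{ij}n_i[C(0)^{-1}]_{ij}n_j\ge nT+(1-\delta)\,n\bar m\,v^2(0),
\label{28}
\end{equation}
where we used (\ref{12}). The adiabatic modulus is not smaller, so that $v_0^2\ge(1-\delta)v_s^2$ unconditionally.

An opposite bound, of the type given by Schofield \cite{Schofield}, holds whenever hydrodynamics is valid. In that case $\nu$, as a distribution in $\omega/q$, tends for $q\to0$ to a central line and a doublet at $\pm v_0$ with some weight $p_0$. The bounded fourth moment gives $p_0v_0^2=v_s^2$ and $p_0v_0^4\le(1+\theta)v_s^4$. Altogether,
\begin{equation}
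1-\delta\le v_0^2/v_s^2\le1+\Theta/n\chi .
\label{29}
\end{equation}
Within these errors the densiton of the binary plasma is the ordinary sound. In Ref.~\cite{Apostol} the compressibility and $\chi$ were treated as independent, and $v_s=2v_0$ was fitted to water. By (\ref{28}) this relation is impossible for $\delta<3/4$.

The fast sound is obtained from the choice $\xi_i=1/(m_i\sqrt{S_2})$, for which $X$ is proportional to the total density. Equations (\ref{14}) and (\ref{18}) give
\begin{equation}
\bar\omega^2=q^2S_2\hat\chi\,(1+\eta),\qquad
\eta=\frac{S_3^2\hat\varphi}{S_2^2\hat\chi},\qquad
\theta\le\frac{q^2\Theta/m_0+\omega_E^2}{q^2S_2\hat\chi}.
\label{30}
\end{equation}
Now $\eta$ is small for $q_0\ll q\ll1/R$. In this range the spectrum is a doublet with the velocity $v_a=\sqrt{S_2\chi}$ of the ``anomalous'' sound of Ref.~\cite{Apostol}, and
\begin{equation}
\frac{v_a^2}{v_s^2}=1+\frac{n_1n_2}{n^2}\,\frac{(m_1-m_2)^2}{m_1m_2}.
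\label{31}
\end{equation}
For the masses and the composition of H$_2$O the ratio $v_a/v_s$ is $2.03$, and for D$_2$O it is $1.54$. As noted in Ref.~\cite{Apostol}, so large an isotope effect does not seem to be observed, and we do not propose (\ref{24}) as a quantitative model of water.

Both sounds occur in one and the same fluid. Given the masses, the charges $z_i$ and a small number $\gamma$, we choose $q_0=\gamma^3/R$, $\kappa=\gamma q_0$ and $T=\gamma^2n\chi$. We then take $\sigma$ so small that $\delta\le\gamma^2$, $W'\le T$ and $\omega_E\le\gamma v_aq_0$. The fluid is now fixed, independently of $L$ and $q$. Equation (\ref{27}) gives $\epsilon=O(\gamma^2)$ for all $0<q\le\gamma q_0$, and equation (\ref{30}) gives $\epsilon=O(\gamma^2)$ for $q_0/\gamma\le q\le\gamma/R$, with constants depending only on the masses and the $z_i$. In the first range $\bar\omega=v_sq[1+O(\gamma^2)]$, and in the second $\bar\omega=v_aq[1+O(\gamma^2)]$.

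We calculate next the intensities of the lines, which describe the passage between the two ranges. We choose the solutions of (\ref{22}) orthonormal, $\sum_in_im_i\xi_i^\alpha\xi_i^{\alpha'}=\delta_{\alpha\alpha'}$, and put $J(t)=\omega_\alpha\omega_{\alpha'}\langle X_\alpha(t)X_{\alpha'}^*(0)\rangle/q^2TV$. Equations (\ref{15}) and (\ref{20}) give $|\ddot J+\omega_\alpha^2J|\le\omega_\alpha^2\sqrt{\epsilon_\alpha/(1-\delta)}$. The Maxwell distribution gives $\dot J(0)=0$ and $\ddot J(0)=-\omega_\alpha^2\delta_{\alpha\alpha'}$. The inequality at $t=0$ then bounds $J(0)-\delta_{\alpha\alpha'}$, and integration yields
\begin{equation}
|J(t)-\delta_{\alpha\alpha'}\cos\omega_\alpha t|\le(1+\omega_\alpha|t|)\sqrt{\epsilon_\alpha/(1-\delta)} .
\label{32}
\end{equation}
A probe with scattering lengths $l_i$ couples to $\sum_il_i\rho_i=\sum_\alpha f_\alpha X_\alpha$, where $f_\alpha=\sum_in_il_i\xi_i^\alpha$. With the error (\ref{32}) in its time transform, the corresponding structure factor is
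\begin{equation}
S(q,\omega)\simeq\frac{q^2T}2\sum_\alpha\frac{f_\alpha^2}{\omega_\alpha^2}\big[\delta(\omega-\omega_\alpha)+\delta(\omega+\omega_\alpha)\big].
\label{33}
\end{equation}
For $l_i=z_i$ it also gives the dielectric loss function, which is $\pi\beta\hat\varphi\,\omega S$.

For the total density of the binary plasma, completeness of the modes gives $\sum_\alpha f_\alpha^2=S_2$ and $q^2\sum_\alpha f_\alpha^2/\omega_\alpha^2=1/\hat\chi$. The fraction of the intensity (\ref{33}) carried by the upper branch is therefore
\begin{equation}
p_1=\frac{q^2S_2\hat\chi-\omega_2^2}{\omega_1^2-\omega_2^2}.
\label{34}
\end{equation}
It passes from nearly zero for $q\ll q_0$ to nearly one for $q\gg q_0$, and the two doublets coexist for $q\sim q_0$. In Ref.~\cite{Apostol} the two lines were given equal coefficients $f_\alpha^2$, so that the lower one always dominated. The transfer of intensity in (\ref{34}) is what makes the fast sound dominate the density spectrum.

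The limits of these results should be stated. Condition (\ref{2}) excludes hard cores, and the constants (\ref{5}) are generous, so the bounds are sharp only for dense fluids of strongly overlapping particles. They limit the relative width of the sound line, but they give neither the $q^2$ law of its damping nor the exact Euler equations. For $q\to0$ they require a small $\eta$; in a neutral mixture with arbitrary masses the outcome depends on the friction between the species, which we do not determine. For more than two species a common $\chi$ makes $\hat w$ singular, and a diagonal term proportional to $\hat g$, however small, must be added to satisfy (\ref{4}).

The screening length may be as long as we please, provided $\sigma$ is chosen accordingly, but it must be finite for the bounds to be uniform in the volume. The reason is that $\int d\mathbf r\,\varphi^2$ grows as $1/\kappa$, and so must $W$. For $\kappa=0$, with any finite positive value assigned to $\hat\varphi(0)$, the derivation holds in every finite box, with constants depending on $L$. The unscreened plasma in infinite volume remains open.

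In conclusion, we have bounded the exact dynamic structure factor of soft classical mixtures in terms of the pair potentials alone. The bounds justify the RPA branches for a general interaction matrix and fix their intensities. For a screened binary plasma they extend to the hydrodynamic limit at fixed density and temperature. Newton's equations then produce an ordinary sound at all long wavelengths and a faster sound at shorter ones, with the velocity ratio (\ref{31}).

\end{document}
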